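# Efficient Recovery at the Manifold Dimension in the Analysis Cosparse Model and Other Unions of Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal in a finite union of $b$-dimensional subspaces is determined by $2b$ generic linear measurements. For sparse vectors, Prony's method attains this number efficiently. For the cosparse analysis model, the known efficient methods need far more. Giryes, Plan and Vershynin asked whether stability or computational efficiency forces such a gap, and proved that stability does.

We prove that efficiency does not. We give $2b$ explicit Fourier measurements and a deterministic polynomial-time algorithm that recover every real signal lying in a $b$-dimensional rational subspace of polynomial bit length. The number $2b$ is optimal, and the algorithm is not told the model. The result therefore covers all analysis operators, all dictionaries and all ReLU generative networks that are specified with finite precision. The decoder amplifies noise exponentially, as every decoder must. For fixed $b$ and any number of measurements $m\ge 2b$, a variant nearly attains the exponent in the lower bound of Giryes, Plan and Vershynin.

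## 1 Introduction

A low-dimensional model lets us recover a signal $x\in\mathbb R^d$ from measurements
$$y=Ax+z,$$
where $A$ has $m\ll d$ rows and $z$ is noise. If the model is a finite union of subspaces of dimension $b$, a generic matrix with $2b$ rows is injective on it [2]. Injectivity, however, only supplies a search over the subspaces, and there are usually exponentially many.

For $b$-sparse vectors the search can be avoided. Prony's method recovers the signal from $2b$ Fourier coefficients, and $\ell_1$-minimization recovers it stably from $O(b\log(ed/b))$ random measurements [3].

Much less is known for other models. For sparsity in a dictionary, efficient methods require a condition on the dictionary or on the signal. A recent result treats arbitrary dictionaries when the support is random [4]. For generative networks, few measurements determine the signal [5], but efficient recovery is proved under assumptions such as random weights and expanding layers [6].

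### 1.1 The Cosparse Analysis Model and Rational Subspaces

Given an analysis operator $\Omega\in\mathbb R^{p\times d}$, the cosparse model [7] of manifold dimension $b$ is
$$K_b=\bigcup_{\dim K_T=b}K_T,\qquad K_T=\{x:\Omega_{T^c}x=0\}.$$
For the two-dimensional finite difference operator (2D-DIF), $K_b$ consists of images that are constant on $b$ connected regions. Guarantees for efficient methods depend on the number $|T|$ of nonzero entries of $\Omega x$, or on refinements of this number [8, 9, 10]. This can be of order $d$ even when $b=2$.

Giryes, Plan and Vershynin [1] asked whether a real barrier separates stable or efficient recovery from the manifold dimension. They settled the question of stability. For 2D-DIF and any $A$ with $\|A\|\le1$, their proof produces $x,x'\in K_2$ with
$$\|x-x'\|\ge\tfrac12,\qquad \|Ax-Ax'\|\le 4e^{-cd/m}.\tag{1.1}$$
They also observed that $\ell_1$-minimization fails without noise, and concluded that cosparsity, rather than dimension, governs the success of tractable methods.

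We study tractability using only one property of the model, namely that it is written with finitely many bits. Let $1\le b\le d$ and $L\ge 1$ be integers. A **$(b,L)$-subspace** is a nonzero subspace of $\mathbb R^d$ spanned by at most $b$ integer vectors with entries in $[-2^L,2^L]$. Their union is
$$\mathcal R_{b,L}=\{Uc:\ U\in\mathbb Z^{d\times b},\ |U_{tl}|\le 2^L,\ c\in\mathbb R^b\}.$$
The coefficients $c$ are arbitrary real numbers, so the signals are not quantized. For every rational $\Omega$ we have $K_b\subset\mathcal R_{b,L}$, with $L$ polynomial in the bit length of $\Omega$. For 2D-DIF one can take $L=1$. Section 3 verifies this and gives other examples.

### 1.2 Our Contribution

We work in the bit model of computation. A **decoder** receives $d,b,L$, a rational vector $y$ and a rational $\eta>0$, with the promise that
$$\|y-Ax\|\le\eta\quad\text{for some }x\in\mathcal R_{b,L}.$$
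It returns a rational vector $\hat x$. It is **efficient** if it is deterministic and its running time is polynomial in $d$, $L$ and the bit length of $(y,\eta)$. Norms are Euclidean or operator norms. The letters $C,C_1$, and $c$ in (1.1), denote absolute constants. We assume $d\ge2$.

**Theorem 1.1.** *Let $A$ be one of the following matrices, with rows $0\le j<2b$ and columns $1\le t\le d$.*

*(a) $A_{jt}=2\cos(2\pi g^jt/q)$, where $q$ is the smallest prime above $2d$ and $g$ is a primitive root modulo $q$.*

*(b) $A_{jt}=\exp\big(2\pi \mathrm i\,(j+\tfrac1d)\,t/d\big)$. In this case set $q=d^2$.*

*There is an efficient decoder such that, for every $x\in\mathcal R_{b,L}$,*
$$\|\hat x-x\|\le 2^{Cb^2q(q+L)}\,\eta .$$
*Moreover, $\hat x$ lies in every $(b,L)$-subspace that contains $x$.*

In the noiseless case, $x$ is thus computed to any accuracy $2^{-n}$ in time $\operatorname{poly}(d,L,n)$. The running time is polynomial even when $b$ grows with $d$.

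Part (a) uses $2b$ real measurements. This is optimal when $2b\le d$, because $\mathcal R_{b,L}$ contains all $b$-sparse vectors. Part (b) uses the first $2b$ complex Fourier coefficients, shifted by $1/d$ of a frequency bin. Up to that shift, these are the measurements of Prony's method.

By (1.1), exponential noise amplification cannot be avoided. Our second theorem shows that an efficient decoder nearly attains the exponent $d/m$.

**Theorem 1.2.** *Fix $0<\alpha\le1$. For $2b\le m\le d$, one can construct in polynomial time a rational $m\times d$ matrix $A$ with $\|A\|\le1$, and an efficient decoder, such that for every $x\in\mathcal R_{b,L}$,*
$$\|\hat x-x\|\le \sqrt d\,\exp\!\Big((2b)^{C/\alpha}\,L\,(d/m)^{1+\alpha}\Big)\,\eta .$$

The experiments in [1] use Gaussian measurements and $b\in\{1,2\}$. For bounded $b$ we can treat such measurements too. Here the decoder may read the entries of $A$ to any precision.

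**Theorem 1.3.** *Let $b<d$ and $N=\binom db$, and let $A$ be a $(b+1)\times d$ matrix with independent standard normal entries. There is a decoder such that, for each fixed $x\in\mathcal R_{b,L}$, the following holds with probability at least $1-2^{-d}$. For all $y,\eta$ with $\|y-Ax\|\le\eta$, the decoder runs in time polynomial in $N$, $L$ and the input length, and*
$$\|\hat x-x\|\le 2^{Cb^2N(N+L)}\,\eta .$$

To our knowledge, no polynomial-time method with $O(b)$ measurements was known for general analysis operators, dictionaries or ReLU networks. The closest earlier work is of two kinds.

The first uses lattice reduction [11] to recover discrete unknowns. It begins with subset sum [12, 13], and includes regression with rational or known discrete coefficient values [14] and Fourier inversion of integer-valued signals [15, 16]. Continuous unknowns are eliminated before the lattice step in [17], and Theorem 1.3 follows that approach. In our problem, direct elimination leaves $\binom db$ integer unknowns, so it does not give Theorem 1.1.

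The second is the theory of Gabidulin codes [18] in characteristic zero [19, 20], which was applied to low-rank matrix recovery in [21]. Matrices of the form (b) also appear in low-rank recovery [22]. A Gabidulin decoder applies a Galois automorphism to exact algebraic data. Such an automorphism is discontinuous, so it cannot be applied to approximate measurements of a real signal.

The new step is to connect the two. Lattice reduction finds an exactly described algebraic subspace that passes near $Ax$ and lies inside the image of the unknown signal subspace. We decode a basis of that subspace instead of decoding $y$.

### 1.3 Organization

Section 2 proves the three theorems. Section 3 applies them to specific models and discusses their sharpness. Section 4 concludes.

## 2 Proofs of Theorems 1.1, 1.2 and 1.3

Let $V$ be a $(b,L)$-subspace containing $x$. We cannot hope to find $V$, since $x$ may be arbitrarily close to a smaller rational subspace. Instead we find a rational subspace $W\subset V$ that passes close to $x$.

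We begin with three general lemmas. The first uses a standard truncation of a reduced basis; compare [23, 24].

**Lemma 2.1 (Finding all short relations).** *Let $v\in\mathbb C^N$. Suppose we are given an integer $H\ge1$, a rational $\varepsilon>0$, and a vector $\tilde v$ with rational real and imaginary parts such that $\|\tilde v-v\|\le\varepsilon$. In polynomial time we can find $\lambda_1,\dots,\lambda_k\in\mathbb Z^N$, $k\le N$, such that:*

*(i) $\|\lambda_i\|\le2^NH$ and $|\lambda_i^{\mathsf T}v|\le2^{N+1}H\varepsilon$ for all $i$;*

*(ii) every $\lambda\in\mathbb Z^N$ with $\|\lambda\|\le H$ and $\lambda^{\mathsf T}v=0$ is an integer combination of the $\lambda_i$.*

*Proof.* Consider the lattice of vectors
$$\big(\lambda,\ \operatorname{Re}\lambda^{\mathsf T}\tilde v/\varepsilon,\ \operatorname{Im}\lambda^{\mathsf T}\tilde v/\varepsilon\big),\qquad \lambda\in\mathbb Z^N.$$
The LLL algorithm [11] finds in polynomial time a basis $f_1,\dots,f_N$ whose Gram–Schmidt vectors satisfy $\|f_i\|\le2^{(k-1)/2}\|f_k^*\|$ for all $i\le k\le N$.

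Let $k$ be the last index with $\|f_k^*\|\le2H$, or $k=0$ if there is none. For $i\le k$, let $\lambda_i$ consist of the first $N$ coordinates of $f_i$. Then $\|f_i\|\le 2^NH$. Together with $\|\tilde v-v\|\le\varepsilon$, this gives (i).

A vector $\lambda$ as in (ii) gives a lattice vector of length at most $\sqrt2H$. If $f_j$ is the last basis vector in its expansion, its length is at least $\|f_j^*\|$. Hence $j\le k$. ∎

Let $\zeta=e^{2\pi\mathrm i/q}$. We say that an element of $\mathbb Z[\zeta]$ has **size at most $H$** if it can be written as $\sum_{s=0}^{q-1}n_s\zeta^s$ with integers $n_s$ and $\sum|n_s|\le H$. Size is subadditive, submultiplicative and invariant under complex conjugation. It also bounds the modulus of every Galois conjugate.

The product of the conjugates of a nonzero algebraic integer is a nonzero integer. Therefore a nonzero element of size at most $H$ has modulus at least $H^{-(q-1)}$. The case $q=1$ is that of ordinary integers.

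**Lemma 2.2 (Distance to a kernel).** *Let $B$ be a matrix over $\mathbb Z[\zeta]$ with $s$ columns and entries of size at most $H$, where $H\ge1$. Then for all $w\in\mathbb C^s$,*
$$\operatorname{dist}(w,\ker B)\le(sH)^{sq}\|Bw\|.$$

*Proof.* We may assume $B\ne0$. After deleting dependent rows, $B$ has $r\le s$ independent rows. The entries of $BB^*$ have size at most $sH^2$. Its determinant is nonzero and has size at most $r!\,(sH^2)^r\le(sH)^{2r}$. Hence $\det BB^*\ge(sH)^{-2r(q-1)}$.

Every eigenvalue of $BB^*$ is at most the trace, which is at most $(sH)^2$. So the smallest eigenvalue is at least $(sH)^{-2rq}$. ∎

**Lemma 2.3 (Least squares).** *Suppose $\|A\|\le R$ and $\|v\|\le\kappa\|Av\|$ for all $v\in V$, where $R$ and $\kappa\ge1$ are known. Let $x\in V$ and $\|y-Ax\|\le\eta$. Given a rational basis of a subspace $W\subset V$, we can compute in polynomial time a rational $\hat x\in W$ with*
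$$\|\hat x-x\|\le2\kappa\big(4\eta+(R+1)\operatorname{dist}(x,W)\big).$$

*Proof.* We have $\|x\|\le\kappa(\|y\|+\eta)$. So we can compute a rational approximation $\tilde A$ with $\|\tilde A-A\|\le1/(2\kappa)$ and $\|(\tilde A-A)x\|\le\eta$. Then $\|v\|\le2\kappa\|\tilde Av\|$ on $V$, and $\|\tilde Ax-y\|\le2\eta$.

Let $\hat x$ minimize $\|\tilde Aw-y\|$ over $w\in W$. The minimum is at most $2\eta+(R+1)\operatorname{dist}(x,W)$. Since $\hat x-x\in V$, the claim follows. ∎

### 2.1 Exact decoding over a cyclotomic field

Let $E=\mathbb Q(\zeta)$. We store its elements by their rational coordinates in the power basis. Multiplication by a given element and Galois automorphisms are then explicit rational matrices of order at most $q$. All linear systems below can therefore be solved exactly in polynomial time.

Both matrices in Theorem 1.1 have the form
$$A_{jt}=\theta^j(a_t),\tag{2.1}$$
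where $\theta$ is an automorphism of $E$ with fixed field $F$, and $a_1,\dots,a_d$ are linearly independent over $F$.

- In case (a), take $\theta(\zeta)=\zeta^g$ and $a_t=\zeta^t+\zeta^{-t}$. Then $F=\mathbb Q$. The $a_t$ are independent because $2d<q$ and $\zeta,\dots,\zeta^{q-1}$ is a basis of $E$.
- In case (b), take $\theta(\zeta)=\zeta^{1+d}$ and $a_t=\zeta^t$. Then $\theta^j(\zeta)=\zeta^{1+jd}$ and $\zeta^d\in F$. The $a_t$ are independent because they are eigenvectors of the $F$-linear map $\theta$ with distinct eigenvalues $\zeta^{dt}$.

For $u\in F^d$, put $\beta(u)=\sum_ta_tu_t$. The map $\beta$ is $F$-linear and injective, and $(Au)_j=\theta^j(\beta(u))$.

The next lemma is classical; see [20].

**Lemma 2.4 (Moore matrices).** *If $\beta_1,\dots,\beta_s\in E$ are independent over $F$, then the matrix $(\theta^j\beta_l)_{0\le j<s,\ 1\le l\le s}$ is invertible. The same holds with $\theta^{-1}$ in place of $\theta$.*

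*Proof.* It suffices to show that an operator $P=\sum_{j<s}\lambda_j\theta^j$, with coefficients in $E$ not all zero, has a kernel of $F$-dimension less than $s$. This is clear for $s=1$.

Let $s>1$, and suppose $P\gamma=0$ with $\gamma\ne0$. Put $\mu_j=\lambda_j\theta^j(\gamma)$, so that $\sum_j\mu_j=0$. Then
$$P(\gamma w)=\sum_j\mu_j(\theta^j-1)w=P'\big((\theta-1)w\big),\qquad P'=\sum_{j<s-1}\Big(\sum_{i>j}\mu_i\Big)\theta^j .$$
The coefficients of $P'$ are not all zero, and $\ker(\theta-1)=F$ has dimension one. Induction completes the proof. Finally, $\theta^{-1}$ has the same fixed field as $\theta$. ∎

Let $U\in\mathbb Z^{d\times r}$, $r\le b$, be a basis matrix of $V$ with entries at most $2^L$ in absolute value. Write $V_F$, $V_E$ and $V_{\mathbb C}$ for the spans of its columns over these fields. The following lemma is a form of Gabidulin's syndrome decoder.

**Lemma 2.5 (Decoding an exact vector).** *Given $y'\in AV_E$, we can compute in polynomial time, without knowing $V$, a rational basis of a subspace $W\subset V$ such that $y'\in AW_{\mathbb C}$.*

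*Proof.* Write $y'=AUc$ with $c\in E^r$. Let $\gamma_1,\dots,\gamma_s$ be an $F$-basis of the $F$-span of the entries of $c$, so $s\le b$. Then $c=G\gamma$ for a matrix $G\in F^{r\times s}$ of rank $s$. The columns $u_1,\dots,u_s$ of $UG$ are independent vectors in $V_F$, and $Uc=\sum_l\gamma_lu_l$. Thus
$$y'_j=\sum_{l=1}^s\gamma_l\,\theta^j(\beta(u_l)),\qquad 0\le j<2b.$$

From $y'$ we compute the matrix
$$M_{hj}=\theta^{-h}(y'_{h+j})=\sum_{l=1}^s\theta^{-h}(\gamma_l)\,\theta^j(\beta(u_l)),\qquad 0\le h<b,\quad 0\le j\le b.$$
By Lemma 2.4, the matrix $(\theta^{-h}\gamma_l)_{h,l}$ has rank $s$. Let $A'$ consist of the first $b+1$ rows of $A$. It follows that the row space of $M$ over $E$ is spanned by $A'u_1,\dots,A'u_s$.

Consider
$$S=\{u\in F^d:\ A'u\text{ lies in the row space of }M\}.$$
It contains $u_1,\dots,u_s$. Suppose it contains a vector $u$ outside their $F$-span. Then $\beta(u_1),\dots,\beta(u_s),\beta(u)$ are independent over $F$. Since $s+1\le b+1$, Lemma 2.4 shows that $A'u_1,\dots,A'u_s,A'u$ are independent over $E$, a contradiction. Hence
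$$S=\operatorname{span}_F(u_1,\dots,u_s)\subset V_F .$$

We find a $\mathbb Q$-basis of $S$ by solving the $\mathbb Q$-linear system
$$\theta u=u,\qquad A'u=M^{\mathsf T}\mu,\qquad (u,\mu)\in E^d\times E^b.$$
Expand each basis vector as $\sum_i\zeta^iu^{(i)}$ in the power basis of $E$, with $u^{(i)}\in\mathbb Q^d$. Since $V$ is defined by rational equations, every $u^{(i)}$ lies in $V$.

Let $W$ be the real span of all these vectors. Then $W\subset V$, and $W_{\mathbb C}$ contains $S$ and hence $Uc$. ∎

### 2.2 Putting it together

We now prove Theorem 1.1. Set
$$N=2bq,\qquad H_0=2d\,2^L,\qquad H_1=2b(bH_0)^b,\qquad H_2=q\,2^NH_1 .$$

The entries of $AU$ have size at most $H_0$. Its first $r$ rows form an invertible matrix by Lemma 2.4. Since $\|U\|\le H_0$, Lemma 2.2 gives
$$\|v\|\le\kappa\|Av\|\quad\text{for all }v\in V_{\mathbb C},\qquad\kappa=(bH_0)^{2bq}.\tag{2.2}$$

**Step 1: find approximate relations among the measurements.** Let $v\in\mathbb C^N$ have coordinates $\zeta^s(Ax)_j$, for $0\le s<q$ and $0\le j<2b$. Evaluating each $\zeta^sy_j$ to accuracy $\eta$ gives a vector $\tilde v$ with $\|\tilde v-v\|\le\varepsilon:=2N\eta$. Apply Lemma 2.1 with $H=H_1$.

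An integer vector $(\lambda_{js})$ defines a row vector $\big(\sum_s\lambda_{js}\zeta^s\big)_j\in\mathbb Z[\zeta]^{2b}$, whose product with $Ax$ is $\lambda^{\mathsf T}v$. Let $\Lambda$ be the matrix whose rows come from $\lambda_1,\dots,\lambda_k$. Its entries have size at most $H_2$, and $\|\Lambda Ax\|\le2NH_2\varepsilon$.

Put $Y=\ker\Lambda\subset\mathbb C^{2b}$. By Lemma 2.2,
$$\operatorname{dist}(Ax,Y)\le(2bH_2)^{2bq}\cdot2NH_2\varepsilon.\tag{2.3}$$

We claim that
$$Y\subset AV_{\mathbb C}.\tag{2.4}$$
By Cramer's rule, the left kernel of $AU$ is spanned by vectors whose entries are zero or signed $r\times r$ minors of $AU$. These minors have size at most $(bH_0)^b$. Each spanning vector therefore comes from an integer vector $\lambda$ with $\|\lambda\|\le H_1$. It satisfies $\lambda^{\mathsf T}v=0$, because $x\in V$.

By Lemma 2.1(ii), each spanning vector is a combination of the rows of $\Lambda$. So the whole left kernel of $AU$ annihilates $Y$, which proves (2.4).

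The matrix $\Lambda$ may also contain accidental relations caused by the particular values of $x$ and of the noise. They only make $Y$ smaller, and (2.3) still holds. This is why no genericity assumption on $x$ is needed.

**Step 2: decode a basis.** Compute a $\mathbb Q$-basis of $Y\cap E^{2b}$. It spans $Y$ over $\mathbb C$, because $\Lambda$ has entries in $E$.

For each basis vector $y'$, the system $AUc=y'$ is solvable over $\mathbb C$ by (2.4). Its coefficients lie in $E$, so it is solvable over $E$. We may therefore apply Lemma 2.5 to each $y'$. The sum $W$ of the resulting subspaces satisfies
$$W\subset V,\qquad Y\subset AW_{\mathbb C}.$$

**Step 3: solve a least squares problem.** Choose $w\in W_{\mathbb C}$ such that $Aw$ is the point of $Y$ nearest to $Ax$. Then $\operatorname{Re}w\in W$ and $x-w\in V_{\mathbb C}$. By (2.2),
$$\operatorname{dist}(x,W)\le\|x-w\|\le\kappa\operatorname{dist}(Ax,Y).$$
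Return the vector $\hat x\in W$ given by Lemma 2.3, with $R=3d$.

We have $\log H_2=O(b(q+L))$ and $\log\kappa=O(bq(q+L))$. Hence (2.3) and Lemma 2.3 give the stated error bound.

The algorithm consists of one lattice reduction in dimension $2bq$, followed by linear algebra on data of polynomial bit length. We have $q\le4d$ in case (a) and $q=d^2$ in case (b), so it is efficient. It never uses $V$, so the conclusion $\hat x\in V$ holds for every $(b,L)$-subspace $V$ containing $x$. ∎

### 2.3 Trading measurements for precision

To prove Theorem 1.2, we round the cosine matrix to an integer matrix. Its output then lies in a rational subspace and can be compressed again.

**Lemma 2.6 (Integer measurements).** *Let $n\ge2b$. Let $\Gamma=2^{O(b^2n(n+L))}$ be an integer that bounds both $\kappa$ and the amplification factor of Theorem 1.1(a) in dimension $n$. We can construct $B\in\mathbb Z^{2b\times n}$, with entries at most $9n\Gamma$ in absolute value, that has an efficient decoder with error $\|\hat x-x\|\le\eta$.*

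*Proof.* Let $A$ be the cosine matrix and $Q=4n\Gamma$. Round $QA$ to an integer matrix $B=QA+\Delta$ with $|\Delta_{jt}|\le1$. Then $\|\Delta\|\le n$. By (2.2), $\|Bx\|\ge(4n-n)\|x\|$, so $\|x\|\le\|y\|+\eta$.

Suppose we have an estimate $x'$ and a rational $r\ge\eta$ with $\|x'-x\|\le r$. Compute $(y-\Delta x')/Q$ to accuracy $\eta/Q$. The result is within
$$(2\eta+nr)/Q\le 2nr/Q$$
of $Ax$. Theorem 1.1 turns it into an estimate with error at most $2n\Gamma r/Q=r/2$.

Starting from $x'=0$, we reach error $\eta$ after $O(\log(2+\|y\|/\eta))$ rounds. The data are rounded in every round, so the bit lengths remain polynomial. ∎

*Proof of Theorem 1.2.* For a sufficiently large integer constant $C_1$, set
$$\rho=\lceil(C_1b^3)^{1/\alpha}\rceil,\qquad n=2b\rho,\qquad L_i=(C_1b^3\rho)^i(L+n).$$
Let $h=\lfloor m/2b\rfloor$, and let $s\ge1$ be minimal with $2bh\rho^s\ge d$. Since $2bh\ge m/2$, we have $\rho^s\le2\rho d/m$. Pad $x$ with zeros to length $2bh\rho^s$.

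We compress in $s$ stages. At stage $i$, split the current vector into blocks of length $n$. Multiply each block by the matrix $B_i$ of Lemma 2.6 with parameter $L_{i-1}$.

Since $L_{i-1}\ge n$, the corresponding $\Gamma$ satisfies $\log\Gamma=O(b^3\rho L_{i-1})$. For $C_1$ large,
$$9n^2\Gamma\,2^{L_{i-1}}\le2^{L_i}.$$
Hence $\|B_i\|\le2^{L_i}$, and stage $i$ maps $\mathcal R_{b,L_{i-1}}$ into $\mathcal R_{b,L_i}$.

The final vector has length $2bh\le m$. The composite map has norm at most $2^{L_1+\dots+L_s}\le2^{2L_s}$. Let $A$ be this map divided by $2^{2L_s}$, with zero rows added if necessary.

To decode, multiply $y$ by $2^{2L_s}$ and undo the stages in reverse order. A block of a vector in $\mathcal R_{b,L_{i-1}}$ belongs to the same class in dimension $n$, so Lemma 2.6 applies to it.

Suppose every entry after stage $i$ is known to accuracy $\tau$. The lemma, with noise level $2b\tau$, gives every entry before stage $i$ to accuracy $2b\tau$. We then round these entries to control their bit length, which leaves an accuracy of $3b\tau$.

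Each entry of $x$ is therefore recovered to accuracy $(3b)^s2^{2L_s}\eta\le2^{3L_s}\eta$. Finally,
$$L_s\le\rho^{(1+\alpha)s}(L+n)\le(2\rho d/m)^{1+\alpha}(L+2b\rho)\le(2b)^{C/\alpha}L(d/m)^{1+\alpha}.$$
This gives the error bound after enlarging $C$. It also shows that all dimensions and bit lengths are polynomial for fixed $\alpha$. ∎

### 2.4 Gaussian $A$

We prove Theorem 1.3. By adding standard basis vectors, we may assume that $V$ has an integer basis $u_1,\dots,u_b$ with entries at most $2^L$ in absolute value.

The exterior product $\omega_V=u_1\wedge\dots\wedge u_b$ is a vector in $\mathbb Z^N$ of norm at most $H=(d2^L)^b$. It satisfies $w\wedge\omega_V=0$ if and only if $w\in V$. Set
$$H'=2^NH,\qquad\tau=\frac{2^{-d-1}}{(b+1)(3H')^N},\qquad\delta=(\tau/d)^{b+1},\qquad R=4^d.$$

For $\xi\in\bigwedge^{b+1}\mathbb R^d$, define
$$D(\xi)=\sum_{|J|=b+1}\xi_J\det A_J,$$
where $A_J$ consists of the columns indexed by $J$. By the Cauchy–Binet formula, $D(w_0\wedge\dots\wedge w_b)=\det(Aw_0,\dots,Aw_b)$.

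**The good event.** For fixed $\xi$, the quantity $D(\xi)$ is a multilinear form in the rows of $A$. Its coefficient tensor has Frobenius norm at least $\|\xi\|$.

Let $M$ be a matrix with $d$ columns and $g$ a standard Gaussian vector. Projecting $g$ on the top singular vector of $M$ shows that $\mathbb P\{\|Mg\|<(\tau/d)\|M\|_{\mathrm F}\}\le\tau$. Contracting the tensor with one row of $A$ at a time, we obtain
$$\mathbb P\{|D(\xi)|<\delta\|\xi\|\}\le(b+1)\tau .$$

Apply this to every $\xi=x\wedge\omega$ with $\omega\in\mathbb Z^N$ and $\|\omega\|\le H'$. Apply it also to the exterior product of an orthonormal basis of a fixed $(b+1)$-dimensional space $V'\supset V$. There are at most $(3H')^N$ vectors in total. Markov's inequality gives $\mathbb P\{\|A\|>R\}\le d^2/R^2\le2^{-d-1}$.

Thus, with probability at least $1-2^{-d}$, we have $\|A\|\le R$ and $|D(\xi)|\ge\delta\|\xi\|$ for all these $\xi$. On this event, the singular values of $A$ on $V'$ have product at least $\delta$. So $\|v\|\le\kappa\|Av\|$ on $V$, with $\kappa=R^b/\delta$.

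**The decoder.** For $|I|=b$, let $v_I=\det(Ax,A_I)$. Then $\omega^{\mathsf T}v=D(x\wedge\omega)$, and in particular $\omega_V^{\mathsf T}v=0$. Evaluating each $\det(y,A_I)$ to accuracy $\eta$ approximates $v$ to within $\varepsilon=2NR^b\eta$.

Lemma 2.1 returns vectors $\omega_1,\dots,\omega_k$ of norm at most $H'$ whose span contains $\omega_V$. On the good event they satisfy $\|x\wedge\omega_i\|\le2H'\varepsilon/\delta$. The rational subspace
$$W=\{w\in\mathbb R^d:\ w\wedge\omega_i=0\text{ for all }i\}$$
is contained in $V$. It is the kernel of an integer matrix with $d$ columns and entries at most $H'$ in absolute value. Lemma 2.2 with $q=1$ gives
$$\operatorname{dist}(x,W)\le(dH')^d\cdot2NH'\varepsilon/\delta .$$

Now apply Lemma 2.3. Since $N\ge d$ and $\log H'=O(b(N+L))$, the resulting error is at most $2^{O(b^2N(N+L))}\eta$. Every step takes time polynomial in $N$, $L$ and the input length. ∎

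## 3 Examples

In each example below, the decoder of Theorem 1.1 needs only the numbers $b$ and $L$, and not the model itself.

**Analysis operators.** Let $\Omega$ be rational. After scaling its rows, its entries are integers of absolute value at most $2^\ell$. By Cramer's rule, every nonzero $K_T$ has an integer basis with entries at most $d!\,2^{\ell d}$ in absolute value. Therefore
$$K_b\subset\mathcal R_{b,L},\qquad L=d(\ell+\lceil\log_2d\rceil).$$
Every $x\in K_b$ is recovered from $2b$ measurements, whatever the redundancy, conditioning or cosparsity. The estimate is itself cosparse, since $\Omega\hat x$ vanishes wherever $\Omega x$ does.

**Images with few grey levels.** A vector with at most $b$ distinct values is a real combination of $b$ indicator vectors, so it lies in $\mathcal R_{b,1}$. This includes the 2D-DIF model, with no restriction on the length of the edges. For fixed $b$, Theorem 1.2 gives amplification $\sqrt d\exp(O((d/m)^{1+\alpha}))$, while (1.1) forces amplification of order at least $e^{cd/m}$.

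**Dictionaries.** Suppose $x=Dw$, where $w$ is $k$-sparse and $D$ has integer entries of absolute value at most $2^\ell$. Then $x\in\mathcal R_{k,\ell}$, so $2k$ measurements suffice. The dictionary may be arbitrarily coherent and may have exponentially many atoms.

**Generative networks.** Let $G:\mathbb R^k\to\mathbb R^d$ be a feedforward ReLU network of any depth. Suppose its rational weights and biases, listed edge by edge and node by node, have total bit length $\ell$.

For a fixed activation pattern, $G$ is affine. Each coefficient is a sum, over at most $2^\ell$ paths, of products of distinct parameters. Multiplying by the product of all denominators gives integers of absolute value at most $2^{2\ell}$. Hence $G(\mathbb R^k)\subset\mathcal R_{k+1,2\ell}$, and $2k+2$ measurements suffice.

In the last two examples we recover the signal and not its latent representation. There is therefore no conflict with the hardness of sparse approximation or of network inversion.

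**Remark 3.1 (Dependence on $L$).** The exponent in Theorem 1.2 must grow linearly in $L$ when $m<d$. Expansion in base $2^L$ shows that $\mathcal R_{b,L}$ contains the grid $\{0,\dots,2^{bL}-1\}^d$. If $A\in\mathbb R^{m\times d}$ and $\|A\|\le1$, a volume comparison gives two distinct grid points whose images are within $4\sqrt d\,2^{bL-bLd/m}$ of each other. So every decoder, efficient or not, has amplification at least
$$\frac{2^{bL(d/m-1)}}{8\sqrt d}.$$

## 4 Conclusion

The two requirements considered in [1] behave differently. Stability can force the number of measurements far above the manifold dimension. Polynomial-time decoding needs only the $2b$ measurements that suffice for uniqueness, for every union of subspaces with rational bases of polynomial bit length. A single Fourier matrix and a single algorithm serve all these models at once.

Our results concern complexity, and with few measurements they require data of high precision. Three questions remain open here:

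1. Can Gaussian measurements be decoded in polynomial time when $b$ grows? Theorem 1.3 is polynomial only for bounded $b$.
2. What is the best dependence on $b$ in the noise exponent of an efficient decoder?
3. Does a comparable theorem hold for curved models? Our argument relies on flat pieces with rational descriptions.
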